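\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont,fullpage}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Sp}{{\mathbb{S}}}
\newcommand{\Cl}{{\C l}}
\newcommand{\E}{{\mathcal{E}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\1}{{\mathds{1}}}
\newcommand{\sph}{{\mathrm{sph}}}
\newcommand{\euc}{{\mathrm{euc}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{Spheres in Euclidean space and the unbounded Kasparov product: a short proof of the factorization}
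\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Suijlekom and Verhoeven showed that the unbounded product of the shriek cycle of $\Sp^n\hookrightarrow\R^{n+1}$ with the Euclidean Dirac operator is a Kasparov cycle, which represents both the Kasparov product and the fundamental class of the sphere. We give a short proof for all $n\geq 1$. In Cartesian coordinates the product operator is a flat Dirac operator with a mass term, and so is the one-dimensional index cycle. One inequality, obtained by doubling the mass and squaring, gives self-adjointness and compact resolvent for both operators, together with the domain inclusions in Kucerovsky's criterion.
\end{abstract}

\maketitle

\section{Introduction}

Connes and Skandalis \cite{CS} proved that the shriek classes of $K$-oriented maps compose under the Kasparov product. For the embedding $\imath:\Sp^n\hookrightarrow\R^{n+1}$ their result reads
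\[
[\Sp^n]=\imath_!\otimes_{C_0(\R^{n+1})}[\R^{n+1}].
\]
Both fundamental classes come from Dirac operators, so one can ask for a version of this identity in terms of the unbounded cycles of \cite{BJ}. The corresponding question for submersions was answered in \cite{KS}.

For spheres the answer is due to van Suijlekom and Verhoeven \cite{SV1}. They represent $\imath_!$ by the function $f(s)=\frac{\pi}{2\varepsilon}\tan\frac{\pi s}{2\varepsilon}$ of the normal coordinate $s\in(-\varepsilon,\varepsilon)$, and use a connection to form a product operator $D_\times$ as in \cite{KL,Mes}. Their theorem says that $D_\times$ defines an unbounded cycle representing both $\imath_!\otimes[\R^{n+1}]$ and $[\Sp^n]\otimes\1$. Here $\1$ is the class of an operator $T$ of index one on the interval, the \emph{index cycle}.

Most of the work is analytic, since the tubular neighbourhood is incomplete and the Dirac part of $D_\times$ is not essentially self-adjoint. Four separate arguments are used in \cite{SV1}. Self-adjointness of $T$ comes from integrating factors and a density argument for kernels of unbounded functionals, and its compact resolvent from a Sobolev estimate. Self-adjointness of $D_\times$ comes from adequate approximate identities for tensor sums, and its compact resolvent from the min-max principle. The sequel \cite{SV2}, on even-dimensional hypersurfaces, appeals to the results of Lesch and Mesland \cite{LM} on sums of self-adjoint operators.

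In this note we replace all four arguments by Proposition \ref{prop:mass}, whose proof takes half a page. The point is to do the analysis \emph{before} separating variables. In Cartesian coordinates both $D_\times$ and $T$ have the form $\D+f\beta$, where $\D$ is a Dirac operator with constant coefficients and $\beta$ is a constant matrix anticommuting with it. With the mass term doubled, such an operator satisfies
\[
(\D+2f\beta)^2+(\pi/\varepsilon)^2\;\geq\;-\textstyle\sum_j\partial_j^2+2f'.
\]
The potential on the right is large enough to exclude deficiency vectors and to let the Kato--Rellich theorem remove the extra mass. The Laplacian gives the compact resolvent. After that only Clifford algebra and Kucerovsky's criterion \cite{Kuc} are needed, and both parities of $n$ are treated together.

The cycles, the separated form of $D_\times$ and the two applications of Kucerovsky's criterion are taken from \cite{SV1}, where the Riccati equation for $f$ is already used for positivity and for the Sobolev estimate on $T$. We include the sign correction made in \cite{SV2}; see Remark \ref{rem:sign}. Essential self-adjointness of Dirac operators whose mass blows up at the boundary was established in much greater generality by Nenciu, Nenciu and Obermeyer \cite{NNO}, and our cut-off argument is an elementary version of their Agmon-type estimate. Adding a potential and then removing it by perturbation theory is known as Konrady's trick \cite[Section X.2]{RS}. No result of \cite{SV1,SV2,LM,NNO} is assumed. Apart from basic spin geometry and $KK$-theory we use interior elliptic regularity, the theorems of Rellich and Kato--Rellich, and Kucerovsky's criterion, which is stated in Appendix \ref{app}.

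\section{The geometry of the embedding and its unbounded cycles}

Fix $n\geq1$, $0<\varepsilon<1$ and a sign $\eta=\pm1$, which records an orientation. Put $I=(-\varepsilon,\varepsilon)$, $r=|x|$ and $s=r-1$, and let $\Omega=\{x\in\R^{n+1}:s\in I\}\cong\Sp^n\times I$. With $\alpha=\pi/2\varepsilon$, the functions $u(s)=\cos(\alpha s)$ and $f(s)=\alpha\tan(\alpha s)$ on $I$ satisfy
\begin{equation}\label{eq:riccati}
u'=-fu,\qquad f'=f^2+\alpha^2=\alpha^2/u^2.
\end{equation}
We write $\gamma^1,\gamma^2,\gamma^3$ for the standard Pauli matrices, so that $\gamma^1\gamma^2=i\gamma^3$. A \emph{symmetry} is a self-adjoint unitary. Odd cycles are made even by the left- and right-doubling recalled in Appendix \ref{app}.

\subsection{Spin geometry}

Let $\cS$ be the spinor space of $\R^{n+1}$, with self-adjoint Clifford multiplication $c$ and Dirac operator $D_{\R^{n+1}}=i\sum_jc(\partial_j)\partial_j$. Put $\gamma_r=c(\partial_r)$. For odd $n$ there is a grading $\Gamma$ of $\cS$, with eigenspaces $\cS^\pm$.

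On $\Sp^n\times\cS$ the induced Clifford multiplication is $ic(v)\gamma_r$ and the spin connection is $\partial_v+\frac12\gamma_rc(v)$ (cf.\ \cite{Baer}). In a local orthonormal frame $v_1,\dots,v_n$ the Dirac operator of the sphere is thus $D_{\Sp^n}=\gamma_r\sum_jc(v_j)\partial_{v_j}-\frac n2$, and consequently
\begin{equation}\label{eq:polar}
D_{\R^{n+1}}=i\gamma_r\Big(\partial_r+\frac{n}{2r}+\frac1rD_{\Sp^n}\Big).
\end{equation}
The symmetry $\gamma_r$ is parallel for the spin connection and anticommutes with $D_{\Sp^n}$. For odd $n$, the operator $D_{\Sp^n}$ commutes with $\Gamma$ and restricts to operators $D^\pm_{\Sp^n}$ on $\cS^\pm$.

The classes $[\Sp^n]$ and $[\R^{n+1}]$ will be those of the following even cycles:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & n\text{ odd} & n\text{ even}\\ \hline
H_\sph & L^2(\Sp^n,\cS^+\otimes\C^2) & L^2(\Sp^n,\cS)\\
D_\sph;\ G_\sph & \eta D^+_{\Sp^n}\otimes\gamma^2;\ 1\otimes\gamma^3 & D_{\Sp^n};\ \eta\gamma_r\\ \hline
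H_\euc & L^2(\R^{n+1},\cS) & L^2(\R^{n+1},\cS\otimes\C^2)\\
D_\euc;\ G_\euc & D_{\R^{n+1}};\ \Gamma & D_{\R^{n+1}}\otimes\gamma^2;\ 1\otimes\gamma^3
\end{array}
\]
Here $G_\sph$ and $G_\euc$ are the gradings. In each column the cycle of the odd-dimensional manifold is left-doubled, so it also carries an action of $\Cl_1$, generated by $1\otimes\gamma^1$.

\subsection{The shriek class}

Let $\E=C_0(\Omega)$, with the $C_0(\R^{n+1})$-valued inner product $\langle g,h\rangle=r^{-n}\overline gh$. The algebras $C(\Sp^n)$ and $C_0(\R^{n+1})$ act on the left and right by multiplication. Let $S$ be multiplication by $-\eta f(s)$ on its maximal domain.

The map $g\mapsto r^{-n/2}g$ identifies $\E$ with the ideal $C_0(\Omega)$ of $C_0(\R^{n+1})$, so $\E$ is a Hilbert module and $\K(\E)=C_0(\Omega)$. The operators $S\pm i$ have the inverses $(-\eta f\pm i)^{-1}\in C_0(\Omega)$. Hence $S$ is self-adjoint and regular with compact resolvent. As it commutes with $C(\Sp^n)$, the pair $(\E,S)$ is an odd unbounded cycle. We write $(\widetilde\E,\widetilde S)$ for its left-doubling if $n$ is odd and its right-doubling if $n$ is even, and $\imath_!$ for the resulting class.

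The connection of \cite{SV1} differs from the exterior derivative by the term $-\frac{n}{2r}\,dr$. In Cartesian coordinates it is
\[
\nabla g=\sum_j\nabla_jg\otimes[D_\euc,x^j],\qquad \nabla_jg=r^{n/2}\partial_j(r^{-n/2}g).
\]
We let $\nabla_j$ act componentwise on $C_c^\infty(\Omega,\C^2)\subset\widetilde\E$.

\begin{remark}\label{rem:sign}
In \cite{SV1} the operator $S=+f$ is paired with the sphere cycle that we label $\eta=1$. The authors point out in \cite[Section 3]{SV2} that $S=-f$ is needed for the orientations to agree, and this corrected statement is our case $\eta=1$. The case $\eta=-1$ keeps $S$ and $D_\times$ exactly as in \cite{SV1} and reverses the orientation of the sphere instead. For odd $n$ this amounts to using $\cS^-$, since $\gamma_r$ intertwines $-D^+_{\Sp^n}$ with $D^-_{\Sp^n}$.
\end{remark}

\subsection{Comparison with the bounded construction}

In \cite{CS} one identifies the oriented normal bundle $\Sp^n\times\R$, with fibre coordinate $t$, with any tubular neighbourhood $N$. The shriek class is then given by the module $C_0(N)$ and the function $F=\operatorname{sgn}(t)\sqrt{1-\mu(|t|)}$, where $\mu:[0,\infty)\to[0,1]$ is continuous, compactly supported and satisfies $\mu(0)=1$. Take $N=\Omega$ and $t=-\eta f(s)/\alpha^2$. Then $F-S(1+S^2)^{-1/2}$ lies in $C_0(\Omega)=\K(\E)$. So $\imath_!$ is the Connes--Skandalis class for the normal direction $-\eta\partial_r$.

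\subsection{Dirac operators with a mass term and the index class}

All the analysis we need is contained in the following statement.

\begin{proposition}\label{prop:mass}
Let $X\subset\R^d$ be bounded and open, and let $s:X\to I$ be smooth and proper with $|\operatorname{grad}s|=1$. Let $C_1,\dots,C_d,\beta$ be pairwise anticommuting symmetries of a finite-dimensional Hilbert space $V$. On $C_c^\infty(X,V)\subset L^2(X,V)$ put
\[
\D=i\sum_jC_j\partial_j,\qquad M=f(s)\beta,\qquad L=\D+M.
\]
Then $L$ is essentially self-adjoint and its closure has compact resolvent. Moreover, there is a constant $\kappa$ such that for all $\phi\in C_c^\infty(X,V)$
\begin{gather}
\|\phi\|_{H^1}+\|M\phi\|\leq\kappa\,(\|\phi\|+\|L\phi\|),\label{eq:domain}\\
2\re\langle M\phi,L\phi\rangle\geq-\alpha^2\|\phi\|^2.\label{eq:positive}
\end{gather}
\end{proposition}

\begin{proof}
The matrix $b=\sum_j(\partial_js)C_j$ is a symmetry anticommuting with $\beta$, so $ib\beta$ is a symmetry as well. Therefore
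\[
\D M+M\D=f'\,ib\beta\geq-f'.
\]
By \eqref{eq:riccati} we get $LM+ML\geq2f^2-f'\geq-\alpha^2$, which is \eqref{eq:positive}. For the operator $L_2=\D+2M$ we get in the same way
\[
L_2^2+4\alpha^2\geq\D^2-2f'+4f^2+4\alpha^2=-\sum_j\partial_j^2+2\alpha^2/u^2 .
\]
Since $L_2$ is symmetric, this says that
\begin{equation}\label{eq:key}
\|(L_2\pm2i\alpha)\phi\|^2\geq\sum_j\|\partial_j\phi\|^2+2\alpha^2\|\phi/u\|^2,\qquad\phi\in C_c^\infty(X,V).
\end{equation}

Let $\psi\in\ker(L_2^*\pm2i\alpha)$. It is smooth by interior elliptic regularity. For $\chi\in C_c^\infty(I)$ the section $\chi(s)\psi$ has compact support, as $s$ is proper, and $(L_2\pm2i\alpha)(\chi\psi)=i\chi'b\psi$. So \eqref{eq:key} gives
\[
2\alpha^2\|\chi\psi/u\|^2\leq\|\chi'\psi\|^2.
\]
Take $\chi=h_k\circ u$, where the smooth functions $h_k$ vanish near $0$, satisfy $0\leq h_k'\leq1$ and converge pointwise to the identity. Then $|\chi'|\leq|u'|\leq\alpha$ and $\chi/u\to1$, and Fatou's lemma yields $2\alpha^2\|\psi\|^2\leq\alpha^2\|\psi\|^2$. Hence $\psi=0$, and $L_2$ is essentially self-adjoint.

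Because $|f|\leq\alpha/u$, inequality \eqref{eq:key} also gives
\begin{equation}\label{eq:relative}
\|M\phi\|\leq\tfrac1{\sqrt2}\|L_2\phi\|+\sqrt2\,\alpha\|\phi\|.
\end{equation}
By the Kato--Rellich theorem \cite[Theorem X.12]{RS}, a symmetric perturbation with relative bound less than one preserves essential self-adjointness. This applies to $L=L_2-M$. It also follows from \eqref{eq:relative} that $(1-\frac1{\sqrt2})\|L_2\phi\|\leq\|L\phi\|+\sqrt2\,\alpha\|\phi\|$, which with \eqref{eq:key} and \eqref{eq:relative} proves \eqref{eq:domain}. Finally, by \eqref{eq:domain} the resolvent of $\overline L$ is bounded from $L^2(X,V)$ to $H^1_0(X,V)$. As $X$ is bounded, this space embeds compactly in $L^2(X,V)$ by Rellich's theorem.
\end{proof}

Since $\overline L=L^*$, the domain of $\overline L$ is the maximal one: it consists of all $\phi\in L^2$ for which the distribution $L\phi$ lies in $L^2$.

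The index cycle is the case $d=1$. Let $T$ be the closure of $i\gamma^1\partial_s+f\gamma^2$ on $C_c^\infty(I,\C^2)$.

\begin{corollary}\label{cor:index}
The triple $(L^2(I,\C^2),T;\gamma^3)$ is an even unbounded cycle, and its class $\1$ is the unit of $KK_0(\C,\C)$.
\end{corollary}

\begin{proof}
The operator $T$ is odd, and Proposition \ref{prop:mass} applies with $X=I$. The kernel of $T$ consists of the square-integrable solutions of $v_1'+fv_1=0$ and $v_2'-fv_2=0$. These equations give $v_1\in\C u$ and $v_2\in\C u^{-1}$. As $u\in L^2(I)$ and $u^{-1}\notin L^2(I)$, the ring isomorphism $\Index:KK_0(\C,\C)\to\Z$ sends $\1$ to $1$.
\end{proof}

\section{Kasparov product of the shriek cycle with Euclidean space}

Let $H$ be the graded tensor product of $\widetilde\E$ and $H_\euc$, taken over $C_0(\R^{n+1})$ for odd $n$ and over $C_0(\R^{n+1})\otimes\Cl_1$ for even $n$. The product operator $D_\times=\widetilde S\otimes1+\gamma^3\otimes_\nabla D_\euc$ is given by
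\begin{equation}\label{eq:product}
D_\times(\xi\otimes\psi)=\widetilde S\xi\otimes\psi+(-1)^{\deg\xi}\Big(\xi\otimes D_\euc\psi+\sum_j\nabla_j\xi\otimes[D_\euc,x^j]\psi\Big)
\end{equation}
for homogeneous $\xi\in C_c^\infty(\Omega,\C^2)$ and smooth, compactly supported $\psi\in H_\euc$. We denote the span of these tensors by $H_c$.

\subsection{Computation of the product operator}

On $V=\cS\otimes\C^2$ consider the following pairwise anticommuting symmetries:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & C_j & \beta & G & e\\ \hline
n\text{ odd} & c(\partial_j)\otimes\gamma^3 & -\eta\otimes\gamma^2 & \Gamma\otimes\gamma^3 & 1\otimes\gamma^1\\
n\text{ even} & c(\partial_j)\otimes\gamma^2 & -\eta\otimes\gamma^1 & 1\otimes\gamma^3 &
\end{array}
\]
Statements about $e$ are to be omitted when $n$ is even. As before, $\D=i\sum_jC_j\partial_j$.

\begin{lemma}\label{lem:flat}
There is a unitary $U:H\to L^2(\Omega,V)$, commuting with $C(\Sp^n)$, which takes $H_c$ onto $C_c^\infty(\Omega,V)$, the grading to $G$ and the generator of $\Cl_1$ to $e$. On $C_c^\infty(\Omega,V)$ we have
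\[
U(\widetilde S\otimes1)U^*=f\beta,\qquad UD_\times U^*=\D+f\beta.
\]
\end{lemma}

\begin{proof}
For $z\in\C^2$ let $m(z)$ be the map $\cS\to V$, $\psi\mapsto\psi\otimes z$, if $n$ is odd, and the map $1\otimes(z_1+z_2\gamma^1):V\to V$ if $n$ is even. Put
\[
U(\xi\otimes\psi)=m(r^{-n/2}\xi)\,\psi.
\]
In both cases $r^{-n}m(\xi)^*m(\xi')$ is the action of $\langle\xi,\xi'\rangle$ on $H_\euc$, so $U$ is well defined and isometric. It maps $H_c$ onto $C_c^\infty(\Omega,V)$ and is therefore unitary. The claims on the grading and the left action, and the identity $m(\widetilde S\xi)=f\beta\,m(\xi)$, are read off from the table. For a constant homogeneous $z$ we have $\D\,m(z)=(-1)^{\deg z}m(z)D_\euc$. So the Leibniz rule gives
\[
\D\,U(\xi\otimes\psi)=(-1)^{\deg\xi}\Big(m(r^{-n/2}\xi)D_\euc\psi+\sum_jm\big(\partial_j(r^{-n/2}\xi)\big)[D_\euc,x^j]\psi\Big),
\]
and this is the image under $U$ of the second term in \eqref{eq:product}.
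\end{proof}

To compare $D_\times$ with the sphere we also need its separated form.

\begin{lemma}\label{lem:separated}
There is an even unitary $H\cong H_\sph\otimes L^2(I,\C^2)$ which respects the left actions, takes $H_c$ onto the smooth compactly supported sections over $\Sp^n\times I$, and on these gives
\begin{equation}\label{eq:separated}
D_\times=D_\sph\otimes\frac1{1+s}+G_\sph\otimes T.
\end{equation}
Moreover, $\|(D_\sph\otimes1)\phi\|\leq\kappa'\|U\phi\|_{H^1}$ for some constant $\kappa'$ and all $\phi\in H_c$.
\end{lemma}

\begin{proof}
Compose $U$ with multiplication by $r^{n/2}$, which is a unitary from $L^2(\Omega,V)$ to $L^2(\Sp^n\times I,V)$. Let $D_{\Sp^n}$ act on the first factor of $V$. By \eqref{eq:polar} the product operator becomes
\[
\frac1{1+s}A+ib\,\partial_s+f\beta,\qquad\text{where}\quad b=\sum_j\frac{x^j}{r}C_j,\quad A=ibD_{\Sp^n}.
\]
As $D_{\Sp^n}$ anticommutes with $b$ and commutes with $\beta$, $G$ and $e$, the operators $A,b,\beta,G,e$ anticommute pairwise. So the symmetry $\sigma=-ib\beta$ commutes with $A$, $G$ and $e$, and these three restrict to its $+1$-eigenbundle $\Sigma\subset\Sp^n\times V$.

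The unitary $bG$ commutes with $A$ and $e$, and anticommutes with $\sigma$ and $G$. Hence the map $(\xi_1,\xi_2)\mapsto\xi_1+bG\xi_2$ identifies $\Sigma\otimes\C^2$ unitarily with $\Sp^n\times V$, and it turns
\[
A,\quad e,\quad \sigma,\quad G,\quad b\qquad\text{into}\qquad A\otimes1,\quad e\otimes1,\quad 1\otimes\gamma^3,\quad G\otimes\gamma^3,\quad G\otimes\gamma^1.
\]
The last entry is the identity $b(\xi_1+bG\xi_2)=G\xi_2+bG(G\xi_1)$. It follows that $\beta=ib\sigma$ turns into $G\otimes\gamma^2$, and the product operator into $A\otimes\frac1{1+s}+G\otimes T$.

It remains to recognize $(L^2(\Sigma),A;G)$ as the cycle of the sphere. On sections of $\Sigma$ we have $A=A\sigma=-D_{\Sp^n}\beta$.
\begin{description}
\item[$n$ odd] Here $\sigma=\eta\gamma_r\otimes\gamma^1$, and $A=\eta D_{\Sp^n}\otimes\gamma^2$ on $\Sigma$. Since $\sigma$ exchanges $\cS^+\otimes\C^2$ and $\cS^-\otimes\C^2$, the map $(1+\sigma)/\sqrt2$ is a unitary from $\cS^+\otimes\C^2$ onto $\Sigma$. It commutes with $\eta D_{\Sp^n}\otimes\gamma^2$, $G$ and $e$. On $\cS^+\otimes\C^2$ these are $D_\sph$, $G_\sph$ and the generator of $\Cl_1$.
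\item[$n$ even] Here $\sigma=\eta\gamma_r\otimes\gamma^3$, and $A=\eta D_{\Sp^n}\otimes\gamma^1$ on $\Sigma$. Split a spinor as $\xi=\xi_++\xi_-$ according to $G_\sph=\eta\gamma_r$. Then $\xi\mapsto(\xi_+,\eta\xi_-)\in\cS\oplus\cS=V$ is a unitary onto $\Sigma$, which intertwines $D_\sph$ with $A$ and $G_\sph$ with $G$.
\end{description}
This proves \eqref{eq:separated}. The operator $D_\sph\otimes1$ corresponds to $A$, which commutes with $r^{n/2}$ and is a first-order differential operator on $\Omega$ with bounded coefficients. This gives the final estimate.
\end{proof}

\subsection{The product operator as an unbounded cycle}

Write $\mathcal A=C(\Sp^n)\otimes\Cl_1$ for odd $n$ and $\mathcal A=C(\Sp^n)$ for even $n$.

\begin{corollary}\label{cor:cycle}
The operator $D_\times$ is essentially self-adjoint on $H_c$. Its closure has compact resolvent and defines an even unbounded $\mathcal A$-$\C$ cycle.
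\end{corollary}

\begin{proof}
By Lemma \ref{lem:flat} we may apply Proposition \ref{prop:mass} with $X=\Omega$ and $s=r-1$. The operator $\D+f\beta$ anticommutes with $G$ and $e$. A function $a\in C^\infty(\Sp^n)$ preserves $C_c^\infty(\Omega,V)$, and $[\D+f\beta,a]=i\sum_j(\partial_ja)C_j$ is bounded because $r>1-\varepsilon$ on $\Omega$.
\end{proof}

From now on $D_\times$ denotes the closure. Its domain is the maximal one, so the same operator results from any larger initial domain on which \eqref{eq:product} makes sense. It also results from \eqref{eq:separated} on $\dom(D_\sph)\otimes_{\mathrm{alg}}\dom(T)$, since sums of products of test sections are dense in the test sections over $\Sp^n\times I$.

\subsection{Identification of the two Kasparov products}

We can now prove the main theorem of \cite{SV1}.

\begin{theorem}
For every $n\geq1$, the pair $(H,D_\times)$ is an even unbounded Kasparov $\mathcal A$-$\C$ cycle, and
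\[
\imath_!\otimes[\R^{n+1}]=[(H,D_\times)]=[\Sp^n]\otimes\1=[\Sp^n].
\]
These equalities hold in $KK_0(C(\Sp^n)\otimes\Cl_1,\C)$ for odd $n$, and in $KK_0(C(\Sp^n),\C)$ for even $n$.
\end{theorem}

\begin{proof}
The first claim is Corollary \ref{cor:cycle}, and the last equality is Corollary \ref{cor:index}. For the other two equalities we check conditions (i)--(iii) of Proposition \ref{prop:kuc} on the core $H_c$.

Consider first the factors $(\widetilde\E,\widetilde S)$ and $(H_\euc,D_\euc)$. For homogeneous $\xi\in C_c^\infty(\Omega,\C^2)$, formula \eqref{eq:product} says that on test spinors
\[
D_\times\tau_\xi-(-1)^{\deg\xi}\tau_\xi D_\euc=\tau_{\widetilde S\xi}+(-1)^{\deg\xi}\sum_j\tau_{\nabla_j\xi}\,[D_\euc,x^j],
\]
where $\tau_\xi\psi=\xi\otimes\psi$. The right-hand side is bounded, which is (i). By Lemma \ref{lem:flat}, conditions (ii) and (iii) are given by \eqref{eq:domain} and \eqref{eq:positive}.

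Consider next the factors $(H_\sph,D_\sph)$ and $(L^2(I,\C^2),T)$, using Lemma \ref{lem:separated}. For smooth homogeneous $\xi\in H_\sph$ and $v\in C_c^\infty(I,\C^2)$ we have
\[
D_\times(\xi\otimes v)-(-1)^{\deg\xi}\,\xi\otimes Tv=D_\sph\xi\otimes\frac{v}{1+s}.
\]
This is bounded in $v$, which is (i). Condition (ii) follows from \eqref{eq:domain} and the estimate in Lemma \ref{lem:separated}. Finally, $D_\sph\otimes1$ anticommutes with the second term of \eqref{eq:separated}, so for $\phi\in H_c$
\[
\re\langle(D_\sph\otimes1)\phi,D_\times\phi\rangle=\big\|\big(D_\sph\otimes(1+s)^{-1/2}\big)\phi\big\|^2\geq0.
\]
This is (iii).
\end{proof}

\appendix
\section{Unbounded KK-cycles: doubling and Kucerovsky's criterion}
\label{app}

We use the doubling conventions of \cite{SV1}. Let $(E,P)$ be an odd unbounded $\mathcal A$-$\mathcal B$ cycle, and grade $E\otimes\C^2$ by $1\otimes\gamma^3$. The \emph{left-doubling} is the even $(\mathcal A\otimes\Cl_1)$-$\mathcal B$ cycle $(E\otimes\C^2,P\otimes\gamma^2)$, on which the generator of $\Cl_1$ acts as $1\otimes\gamma^1$. The \emph{right-doubling} is the even $\mathcal A$-$(\mathcal B\otimes\Cl_1)$ cycle $(E\otimes\C^2,P\otimes\gamma^1)$. In the latter, $\C^2$ is identified with the Hilbert $\Cl_1$-module $\Cl_1$ through $z\mapsto z_1+z_2\gamma^1$.

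The following is Kucerovsky's criterion, with its hypotheses stated on cores.

\begin{proposition}\label{prop:kuc}
Let $\mathcal A$ and $\mathcal B$ be separable graded $C^*$-algebras. Let $(E,P)$, $(K,Q)$ and $(E\otimes_{\mathcal B}K,D)$ be even unbounded cycles for $(\mathcal A,\mathcal B)$, $(\mathcal B,\C)$ and $(\mathcal A,\C)$, where $\mathcal A$ acts unitally on $E$, and on the tensor product through $E$. For $\xi\in E$ put $\tau_\xi\psi=\xi\otimes\psi$. Assume that:
\begin{enumerate}
\item[(i)] for all $\xi$ in a set of homogeneous elements of $\dom P$ with dense span in $E$, the operator $D\tau_\xi-(-1)^{\deg\xi}\tau_\xi Q$ is defined and bounded on a core of $Q$;
\item[(ii)] there are a core $\mathcal C\subset\dom(P\otimes1)$ of $D$ and a constant $\kappa_1$ such that $\|(P\otimes1)\phi\|\leq\kappa_1(\|\phi\|+\|D\phi\|)$ for $\phi\in\mathcal C$;
\item[(iii)] there is a constant $\kappa_2$ such that $2\re\langle(P\otimes1)\phi,D\phi\rangle\geq-\kappa_2\|\phi\|^2$ for $\phi\in\mathcal C$.
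\end{enumerate}
Then $(E\otimes_{\mathcal B}K,D)$ represents the Kasparov product of the classes of $(E,P)$ and $(K,Q)$.
\end{proposition}

\begin{proof}
Since $D$ is closed, (i) extends to all of $\dom Q$. Taking adjoints, we find that $\tau_\xi^*$ maps $\dom D$ into $\dom Q$ and that $Q\tau_\xi^*-(-1)^{\deg\xi}\tau_\xi^*D$ is bounded. So the graded commutator of $D\oplus Q$ with $\left(\begin{smallmatrix}0&\tau_\xi\\ \tau_\xi^*&0\end{smallmatrix}\right)$ is defined and bounded on $\dom D\oplus\dom Q$. Since $P\otimes1$ is closed, (ii) gives $\dom D\subset\dom(P\otimes1)$ and extends (iii) to $\dom D$. These are the connection, domain and positivity conditions of \cite[Theorem 13 and Lemma 10]{Kuc}, in the formulation of \cite[Section 2.1]{vdD}.
\end{proof}

\end{document}
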